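\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{prbl}[lma]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\au}{\mathrm{au}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ca}{C*-algebra}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

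\begin{document}

\title{Perforation and the lifting problem for simple AH-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35, 46L80. Secondary 19K14, 46L85, 55R40}
\keywords{Ordered K-theory, perforation, AH-algebra, Chern class}

\begin{abstract}
Hirshberg and Phillips asked whether a unital, positive and injective map from $\K_0(C(S^{2n}))$ to the $\K_0$-group of a simple unital AH-algebra $A$ can fail to be induced by a homomorphism. We show that it can for every $n\geq 2$, even if the map is an order-embedding, $A$ has a unique trace, and the homomorphism may take values in the stabilisation of $A$. The obstruction is a class that lies in the almost unperforated cone of $\K_0(A\otimes C(Y))$, for an auxiliary space $Y$, but not in its positive cone. It applies to all finite complexes, and shows that a simple \ca{} can retain the filtration of $\K$-theory by cohomological degree. For one simple AH-algebra we determine, up to multiples, all maps from the reduced $\K^0$-group of a finite connected complex that lift to the stabilisation.
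\end{abstract}

\maketitle

\section*{Introduction}

The classification of \ca{s} depends on existence theorems, which produce a homomorphism from a morphism of invariants. The basic test case has a commutative domain. Given a finite connected complex $W$, a unital \ca{} $A$ and a positive map $\alpha\colon\K_0(C(W))\to\K_0(A)$ that preserves the class of the unit, one asks for a unital homomorphism $C(W)\to A$ inducing $\alpha$. We refer to this as the lifting problem. For well behaved simple targets it has a positive solution. Results of this kind go back to the embeddings of $C(\mathbb{T}^2)$ into AF-algebras found by Elliott and Loring \cite{EllLor}, and they now cover the simple, separable, nuclear, stably finite algebras that absorb the Jiang-Su algebra $\ZZ$ (see \cite[Theorem B]{CGSTW}).

For homogeneous targets the situation is different, already for unital homomorphisms $C(S^{2n})\to C(S^{2k},M_d)$. By the work of Segal \cite{Seg} and of Dadarlat and N\'emethi \cite{DadNem}, such a map kills the Bott class if $k<n$, no matter how large $d$ is. More recently, in answer to a question of Blackadar, Hirshberg and Phillips \cite{HirPhi} found a further, non-stable, obstruction to homomorphisms between homogeneous algebras. They asked whether an obstruction of this type can survive in a simple algebra. Specifically, \cite[Question 5.5]{HirPhi} asks for a simple unital AH-algebra $A$, a positive integer $n$, and an injective homomorphism of ordered groups
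\[
\alpha\colon\K_0(C(S^{2n}))\to\K_0(A)\,,\qquad \alpha([1])=[1_A]\,,
\]
that is not induced by any unital homomorphism.

It is not enough to arrange that $\alpha$ fails to lift to each building block of $A$. A homomorphism into an inductive limit only gives approximately multiplicative maps into the building blocks, and the existence theorems just mentioned show that these can escape the obstruction. Many other non-stable phenomena are known to persist in simple algebras, among them perforation \cite{Vil98}, higher stable rank \cite{Vil99}, and the failure of $\K_1$-surjectivity \cite{Vil02} and of $\K_1$-injectivity \cite{Tom26}. To our knowledge, the question above has remained open.

We answer it in the affirmative. For every $n\geq 2$ we construct a simple unital AH-algebra $A$ with a unique tracial state, and a unital order-embedding $\alpha$, such that no homomorphism $C(S^{2n})\to A\otimes\KK$ sends the Bott class to a non-zero multiple of its image under $\alpha$ (Theorem~\ref{thm:answer}).

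Our obstruction can be phrased in terms of the description, due to Antoine, Perera and Petzka \cite{APP}, of what is lost in ordered $\K$-theory upon tensoring with $\ZZ$. Extending a theorem of Gong, Jiang and Su \cite{GJS} to non-simple algebras, they showed that the group stays the same, while its cone is enlarged to the cone $G^+_\au$ of elements with two successive positive multiples. The obstruction lies in the gap between these two cones, taken not for $A$ but for the non-simple algebras $A\otimes C(Y)$. If $\alpha$ lifts, then $\alpha\otimes\id_{\K^0(Y)}$ is positive for the complexes $Y$ that we use. In our examples this map always sends positive classes into $G^+_\au$, but it sends the class of a suitable vector bundle outside $G^+$. The positivity of a single class is witnessed at a finite stage of an inductive limit, so the problem of approximate multiplicativity does not arise.

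The method is not limited to spheres. For the algebras that we construct, $\K_0(A)$ carries a filtration by cohomological degree, and every homomorphism $C(W)\to A\otimes\KK$ respects it (Theorem~\ref{thm:level}). For one simple AH-algebra this is, up to multiples, the only restriction (Theorem~\ref{thm:filtration}).

Two successive integers enter a second time, in a gluing construction that makes an algebra simple without changing its $\K$-groups. It yields, for all $k$ and $d$, a simple unital ASH-algebra $A$ with the $\K$-groups of $C(S^{2k},M_d)$, such that a unital homomorphism $C(S^{2n})\to A$ which is injective on $\K_0$ exists precisely when
\[
n\leq k<n+d\,.
\]
This is also the exact condition for $C(S^{2k},M_d)$ itself (Theorem~\ref{thm:window}). We claim no novelty for the homogeneous case, for which see \cite{DadNem,HirPhi}; the point is that nothing is gained in the simple limit.

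Several of our tools are borrowed. Point evaluations twisted by line bundles, and the use of Euler classes to carry an obstruction through them, are due to Villadsen \cite{Vil99}. The control of $\K$-theory by attaching intervals follows Jiang and Su \cite{JiaSu}, Elliott and Villadsen \cite{EllVil}, and Toms \cite{Tom05}. The idea of using the order on $\K_0(A\otimes C(Y))$ as an invariant of $A$ appears, for spaces of low dimension, in \cite{Ell93} and \cite{DadGon}. Here the dimension of $Y$ has to be unbounded.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on cones and characteristic classes. In Section~\ref{sec:cp} we introduce complete positivity and derive from it a restriction on cohomological degrees. The simple algebras are built in Section~\ref{sec:construction}, and in Section~\ref{sec:order} we show that the restriction passes to them. Section~\ref{sec:applications} contains the answer to the question of Hirshberg and Phillips, along with the other applications.

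\section{Preliminaries}
\label{sec:prelim}

In this section we fix our conventions and record one lemma on Chern classes. Homomorphisms between \ca{s} preserve adjoints, and $\KK$ denotes the compact operators. A \emph{complex} is a finite connected CW-complex, and it is \emph{even} if all of its cells have even dimension. Cohomology has rational coefficients unless stated otherwise.

\begin{pgr}[Almost unperforated cones]
\label{pgr:au}
For a partially ordered abelian group $(G,G^+)$, put
\[
G^+_\au=\{x\in G\mid jx,\,(j+1)x\in G^+\text{ for some }j\geq 1\}\,.
\]
This is a strict, almost unperforated cone by \cite[Proposition 4.3]{APP}.

Let $B$ be a unital \ca{} all of whose quotients are stably finite, and suppose that every non-zero projection in $B\otimes\KK$ is full. Then $B$ has cancellation into ideals in the sense of \cite{APP}, for trivial reasons. By \cite[Theorem 4.13]{APP}, the natural isomorphism $\K_0(B)\to\K_0(B\otimes\ZZ)$ carries $\K_0(B)^+_\au$ onto $\K_0(B\otimes\ZZ)^+$.
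\end{pgr}

\begin{pgr}[Vector bundles]
\label{pgr:bundles}
Let $X$ be a complex. A class in $\K^0(X)=\K_0(C(X))$ is positive if it is the class of a vector bundle. Every class $x$ with $\rk(x)\geq\frac12\dim X$ is positive (see \cite[Chapter 9, Theorem 1.2]{Hus}). We write $\widetilde\K^0(X)$ for the classes of rank zero.

For a non-zero hermitian vector bundle $P$ over $X$, let $\End(P)$ be the \ca{} of its endomorphisms. We identify $\K_0(\End(P))$ with $\K^0(X)$, so that the unit has class $[P]$. As usual, an AH-algebra is an inductive limit of finite direct sums of algebras of this form, and an ASH-algebra is an inductive limit of subhomogeneous algebras. Pullbacks along the projections of a product of spaces are omitted from the notation, and $\C^d$ also denotes a trivial bundle.
\end{pgr}

\begin{pgr}[Characteristic classes]
\label{pgr:chern}
The Chern character $\ch=\sum_j\ch_j$ is a ring isomorphism from $\K^0(X)\otimes\Q$ onto $\bigoplus_j\HH^{2j}(X)$. It is related to the total Chern class $c=\sum_jc_j$ by
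\begin{equation}
\label{eq:newton}
\log c(x)=\sum_{j\geq 1}(-1)^{j-1}(j-1)!\,\ch_j(x)\,.
\end{equation}
We use this formula to define $c$ on $\K^0(X)\otimes\Q$. Note that $c(x+x')=c(x)c(x')$.

The \emph{level} $\lev(x)$ of $x\in\K^0(X)$ is the least $j$ with $\ch_j(x)\neq 0$, and it is $\infty$ if $x$ is torsion. We say that $x$ is \emph{concentrated in degree $n$} if $\ch_j(x)=0$ for all $j\neq n$. Some positive multiple of any class $x$ is a sum of classes concentrated in degrees at least $\lev(x)$.

Let us call $x$ \emph{Chern positive} if $\rk(x)\geq 0$ and $c_j(x)=0$ for all $j>\rk(x)$. Positive classes are Chern positive, and so are pullbacks of Chern positive classes.

We denote by $\beta_n$ a generator of $\widetilde\K^0(S^{2n})$. It is non-torsion and concentrated in degree $n$, so $c_n(b\beta_n)\neq 0$ for $b\neq 0$. Together with \ref{pgr:bundles}, this shows that, for $b\neq 0$,
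\begin{equation}
\label{eq:sphere}
a+b\beta_n\text{ is positive}\iff a+b\beta_n\text{ is Chern positive}\iff a\geq n\,.
\end{equation}
\end{pgr}

For $N\geq 1$ put $\Sigma_N=(S^2)^N$. Let $\Theta_N$ be the tensor product of the Hopf line bundles over the $N$ factors, and let $\theta=c_1(\Theta_N)$. Then $\theta^j\neq 0$ for $j\leq N$. The following is a form of Villadsen's Euler class argument.

\begin{lma}
\label{lma:descent}
Let $X$ be a complex, let $x\in\K^0(X)$ have non-negative rank, and let $F$ be a vector bundle over $X$ of rank at most $N$. If $x+[F\otimes\Theta_N]\in\K^0(X\times\Sigma_N)$ is Chern positive, then so is $x$.
\end{lma}

\begin{proof}
Put $f=\rk F$. We have $c(F\otimes\Theta_N)=\sum_{i=0}^fc_i(F)(1+\theta)^{f-i}$, and the component of this class in $\HH^*(X)\otimes\HH^{2f}(\Sigma_N)$ is $\theta^f$. Hence the component of $c_{j+f}(x+[F\otimes\Theta_N])$ in $\HH^{2j}(X)\otimes\HH^{2f}(\Sigma_N)$ is $c_j(x)\theta^f$. By assumption it vanishes if $j>\rk(x)$. Since $\theta^f\neq 0$, we get $c_j(x)=0$.
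\end{proof}

\section{Complete positivity}
\label{sec:cp}

We now isolate a necessary condition for lifting, and compute what it implies for maps between the $\K$-groups of two complexes.

\begin{pgr}[Coefficients]
\label{pgr:coeff}
If $Y$ is an even complex, then $\K^0(Y)$ is free and $\K^1(Y)=0$. By the K\"unneth theorem (\cite[Theorem 23.1.3]{Bla}), the external product is a natural isomorphism $\K_0(B)\otimes\K^0(Y)\cong\K_0(B\otimes C(Y))$ for every separable \ca{} $B$. Thus, for a complex $W$, a group homomorphism $\alpha\colon\K^0(W)\to\K_0(B)$ induces
\[
\alpha_Y=\alpha\otimes\id\colon\K^0(W\times Y)\to\K_0(B\otimes C(Y))\,.
\]
We say that $\alpha$ is \emph{completely positive} if $\alpha_Y$ is positive for every even complex $Y$.
\end{pgr}

\begin{lma}
\label{lma:cp}
Let $W$ be a complex, let $B$ be a unital separable \ca{}, and let $\alpha\colon\K^0(W)\to\K_0(B)$ be a group homomorphism.
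\begin{enumerate}[{\rm (i)}]
\item If $\alpha$ is induced by a homomorphism $C(W)\to B\otimes\KK$, then $\alpha$ is completely positive.
\item If $\alpha$ is positive and $\tau$ is a tracial state on $B$, then $\tau_*\circ\alpha=t\cdot\rk$ for some $t\geq 0$.
\end{enumerate}
\end{lma}

\begin{proof}
(i): If $\alpha=\varphi_*$, then $\alpha_Y=(\varphi\otimes\id_{C(Y)})_*$.

(ii): If $\rk(x)=0$, then $\dim W+jx$ is positive for all $j\in\Z$, and this forces $\tau_*(\alpha(x))=0$. Take $t=\tau_*(\alpha(1))$.
\end{proof}

We shall test complete positivity on the even complexes $Y_q=S^2\times\CP^q$. Let $\sigma$ be a generator of $\HH^2(S^2;\Z)$, let $L$ be the hyperplane bundle over $\CP^q$, and put $y=c_1(L)$.

\begin{lma}
\label{lma:test}
Let $W$ be a complex, let $n,q\geq 1$, and let $v\in\HH^{2n}(W;\Z)$. Then there are an integer $\mu\geq 1$ and a vector bundle $E$ of rank $n+1$ over $W\times Y_q$ such that
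\[
c(E)=1+y+\mu v\sigma\,.
\]
\end{lma}

\begin{proof}
The Chern classes define a map
\[
BU(n+1)\to\Pi:=\prod_{j=1}^{n+1}K(\Z,2j)\,,
\]
which we replace by a fibration with fibre $\Phi$. Both spaces are simply connected and have finitely generated homotopy groups, and the map is an isomorphism on $\pi_2$ and on rational cohomology. Hence $\Phi$ is simply connected and, by Serre's theorem, its homotopy groups are finite.

Let $g\colon W\times Y_q\to\Pi$ represent $(y,0,\dots,0,v\sigma)$, and put $\Lambda=W\times\{*\}\times\CP^q$. Since $\sigma$ vanishes on $\Lambda$, the bundle $L\oplus\C^n$ provides a lift of $g$ over $\Lambda$. For $\mu\geq 1$, let $s_\mu$ be the cellular self-map of $W\times Y_q$ given by a based map of degree $\mu$ on $S^2$ and the identity on the other factors. It fixes $\Lambda$ pointwise. As $(W\times Y_q)/\Lambda=(W\times\CP^q)_+\wedge S^2$, it acts as multiplication by $\mu$ on $\HH^*(W\times Y_q,\Lambda;\Gamma)$ for every abelian group $\Gamma$.

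Let $\Lambda_j$ be the union of $\Lambda$ and the $j$-skeleton. The lift extends over $\Lambda_2$, because $\Phi$ is simply connected. Suppose that $g\circ s_\mu$ has a lift over $\Lambda_j$, with $j\geq 2$. The obstruction to extending it over $\Lambda_{j+1}$, after a change on the $j$-cells, is an element of $\HH^{j+1}(W\times Y_q,\Lambda;\pi_j(\Phi))$. Let $\nu$ be the order of $\pi_j(\Phi)$. By naturality, the obstruction vanishes after composing with $s_\nu$. Thus $g\circ s_\mu\circ s_\nu$ has a lift over $\Lambda_{j+1}$.

After finitely many steps we obtain $\mu$ such that $g\circ s_\mu$ lifts over $W\times Y_q$. This map represents $(y,0,\dots,0,\mu v\sigma)$, and its lift classifies the desired bundle.
\end{proof}

\begin{prp}
\label{prp:window}
Let $W$ and $X$ be complexes, and let $\gamma\colon\K^0(W)\to\K^0(X)$ be a group homomorphism such that $\gamma(1)$ is the class of a vector bundle $P$ of rank $D\geq 0$. Let $x\in\K^0(W)$ be concentrated in degree $n\geq 1$, and suppose that $k=\lev(\gamma(x))$ is finite and non-zero. Assume that $\gamma_Y([E])$ is Chern positive for every even complex $Y$ and every vector bundle $E$ of rank $n+1$ over $W\times Y$. Then
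\[
n\leq k<n+D\,.
\]
\end{prp}

\begin{proof}
Replacing $x$ by a positive multiple, we may assume that $v=\ch_n(x)$ comes from an integral class. We may also replace $X$ by its $2k$-skeleton, since the restriction map is injective on $\HH^{2k}$. Then $u=\ch(\gamma(x))$ is a non-zero element of $\HH^{2k}(X)$, and its product with any class of positive degree on $X$ is zero.

Fix $q\geq 1$, put $Y=Y_q$, and take $E$ and $\mu$ from Lemma~\ref{lma:test}. As $\sigma^2=0$, we have
\[
\log c(E)=\log(1+y)+\mu v\sigma\sum_{i\geq 0}(-y)^i\,.
\]
By \eqref{eq:newton}, this means that $[E]=1\otimes[L\oplus\C^n]+x\otimes\eta$ in $\K^0(W\times Y)\otimes\Q$, where $\eta\in\K^0(Y)\otimes\Q$ is determined by
\[
\ch(\eta)=(-1)^n\mu\sigma\sum_{i\geq 0}\frac{y^i}{(n+i)!}\,.
\]
Put $z=\gamma_Y([E])$ and $Q=P\otimes(L\oplus\C^n)$. Then $z=[Q]+\gamma(x)\otimes\eta$ in $\K^0(X\times Y)\otimes\Q$, and both $z$ and $Q$ have rank $(n+1)D$.

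Consider the formal power series
\[
f(T)=\sum_{i\geq 0}a_i(-T)^i\,,\qquad a_i=\frac{(k+i)!}{(n+i)!}\,.
\]
The class $u\sigma y^i$ lies in $\HH^{2(k+1+i)}$. A second use of \eqref{eq:newton}, and of $\sigma^2=0$, therefore gives
\[
c(\gamma(x)\otimes\eta)=1+(-1)^{k+n}\mu\,u\sigma f(y)\,.
\]
We also have $u\,c(Q)=u(1+y)^D$, since $u$ annihilates the Chern classes of $P$ of positive degree. It follows that
\[
c(z)=c(Q)+(-1)^{k+n}\mu\,u\sigma\,(1+y)^Df(y)\,.
\]
Now $z$ and $[Q]$ are Chern positive of the same rank, and $u\sigma y^i\neq 0$ for $i\leq q$. Thus the coefficient of $T^i$ in $(1+T)^Df(T)$ vanishes whenever $(n+1)D-k\leq i\leq q$.

The series $(1+T)^Df(T)$ does not depend on $q$, and $q$ was arbitrary, so this series is a polynomial. Consequently $a_i$ agrees, for large $i$, with a polynomial in $i$ of degree less than $D$ (the zero polynomial if $D=0$). If $k<n$, then the $a_i$ are positive and tend to zero, which is impossible. Hence $k\geq n$. In this case $a_i$ is a polynomial in $i$ of degree $k-n$, and so $k-n<D$.
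\end{proof}

Both bounds in Proposition~\ref{prp:window} are sharp.

\begin{lma}
\label{lma:sharp}
If $1\leq n\leq k<n+D$, then there is a unital homomorphism $C(S^{2n})\to C(S^{2k},M_D)$ that sends $\beta_n$ to a non-zero multiple of $\beta_k$.
\end{lma}

\begin{proof}
Put $\Omega=S^{2n}\wedge(\CP^{D-1})_+$, and let $p_\ell\in M_D$ be the projection onto the line $\ell\in\CP^{D-1}$. Define $\psi\colon C(S^{2n})\to C(\Omega,M_D)$ by
\[
\psi(f)(s,\ell)=f(s)p_\ell+f(*)(1-p_\ell)\,.
\]
The pullback of $\psi_*(\beta_n)$ to $S^{2n}\times\CP^{D-1}$ is the product of $\beta_n$ with the class of the tautological line bundle. Since $0\leq k-n\leq D-1$, we get $\ch_k(\psi_*(\beta_n))\neq 0$.

The space $\Omega$ is a simply connected suspension, so it has the rational homotopy type of a wedge of spheres (\cite[Theorem 24.5]{FHT}). Hence there is a map $g\colon S^{2k}\to\Omega$ with $g^*\ch_k(\psi_*(\beta_n))\neq 0$. Now compose $\psi$ with $g^*$.
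\end{proof}

\section{Constructing simple algebras}
\label{sec:construction}

In this section we describe two ways of embedding an algebra $\End(P)$ into a simple \ca. The first stays within the class of AH-algebras, and the second leaves the $\K$-groups unchanged.

\begin{pgr}[Twisted amplifications]
\label{pgr:twist}
Let $B$ be a unital, separable, subhomogeneous \ca, let $\rho\colon B\to M_d$ be a unital representation, and let $N\geq 1$. Write $\Theta=\Theta_N$, and put
\[
T=B\otimes\End\bigl(\C\oplus(\Theta\otimes\C^d)\bigr)\,,
\]
where the bundle is taken over $\Sigma_N$. With respect to its two summands, define a unital embedding $\phi\colon B\to T$ by
\[
\phi(a)=a\oplus\bigl(1_B\otimes 1_\Theta\otimes\rho(a)\bigr)\,.
\]
The algebra $T$ is Morita equivalent to $B\otimes C(\Sigma_N)$. Under the resulting identification,
\begin{equation}
\label{eq:phi}
\phi_*(x)=x+\rho_*(x)[1_B][\Theta]\qquad\text{for }x\in\K_0(B)\,,
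\end{equation}
where $\rho_*\colon\K_0(B)\to\Z$ satisfies $\rho_*([1_B])=d$.
\end{pgr}

\begin{dfn}
\label{dfn:ext}
A \emph{twisted extension} of $(B,\rho,N)$ is a unital, separable, subhomogeneous \ca{} $B'$ that contains $B$ as a unital subalgebra, together with a unital homomorphism $\pi\colon B'\to T$, such that:
\begin{enumerate}[{\rm (i)}]
\item $\pi|_B=\phi$.
\item For every irreducible representation $\omega$ of $B'$, the restriction $\omega|_B$ is the direct sum of copies of $\rho$ and a (possibly zero) representation of dimension at most $\dim(\omega)/(d+1)$.
\end{enumerate}
\end{dfn}

Notice that at least one copy of $\rho$ occurs in (ii).

\begin{lma}
\label{lma:homext}
The algebra $T$, with $B$ embedded by $\phi$ and $\pi=\id$, is a twisted extension of $(B,\rho,N)$. The map $\K_0(B)\to\K_0(T)$ is injective.
\end{lma}

\begin{proof}
An irreducible representation of $T$ is the tensor product of an irreducible representation $\omega_0$ of $B$ with a point evaluation. Its restriction to $B$ is the sum of $\omega_0$ and $\dim(\omega_0)$ copies of $\rho$, which gives condition (ii).

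Suppose that $\phi_*(x)=0$. Evaluating \eqref{eq:phi} at a point of $\Sigma_N$, we get $x+\rho_*(x)[1_B]=0$. Applying $\rho_*$ yields $(d+1)\rho_*(x)=0$, and so $x=0$.
\end{proof}

In the next result, the successive integers $d$ and $d+1$ play the role that they have in the definition of $G^+_\au$ and in the dimension drop algebras of \cite{JiaSu}.

\begin{prp}
\label{prp:cylinder}
There is a twisted extension $B'$ of $(B,\rho,N)$ such that the inclusion $B\subseteq B'$ induces isomorphisms on $\K_0$ and $\K_1$.
\end{prp}

\begin{proof}
Write $M_{d+1}=\End(\C\oplus\C^d)$, and consider the algebras
\begin{align*}
C&=T\oplus(B\otimes M_{d+1})\oplus M_d\,,\\
R&=\bigl(B\otimes\End(\C\oplus(\Theta\otimes\C^d)\oplus\C^d)\bigr)\oplus(M_d\otimes M_{d+1})\,.
\end{align*}
Define unital homomorphisms $\psi_0,\psi_1\colon C\to R$ by
\begin{align*}
\psi_0(b,b',g)&=\bigl(b\oplus(1_B\otimes g),\ (\rho\otimes\id)(b')\bigr)\,,\\
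\psi_1(b,b',g)&=\bigl(b'\oplus(1_B\otimes 1_\Theta\otimes g),\ g\oplus(1_d\otimes g)\bigr)\,.
\end{align*}
In the first coordinate of $\psi_0$, the element $b$ acts on the first two summands of the bundle and $g$ acts on the third. In the first coordinate of $\psi_1$, the element $b'$ acts, as a constant, on the first and third summands, and $g$ acts on the second. The second coordinate of $\psi_1$ is block diagonal with respect to $\C\oplus\C^d$, and it contains $g$ with multiplicity $d+1$.

Define $\iota\colon B\to C$ by
\[
\iota(a)=\bigl(\phi(a),\ a\oplus(1_B\otimes\rho(a)),\ \rho(a)\bigr)\,.
\]
Then $\psi_0\circ\iota=\psi_1\circ\iota$. Indeed, both maps send $a$ to
\[
\bigl(a\oplus(1_B\otimes 1_\Theta\otimes\rho(a))\oplus(1_B\otimes\rho(a)),\ \rho(a)\oplus(1_d\otimes\rho(a))\bigr)\,.
\]
Put
\[
B'=\{(e,f)\in C\oplus C([0,1],R)\mid f(0)=\psi_0(e),\ f(1)=\psi_1(e)\}\,.
\]
We embed $B$ by sending $a$ to $\iota(a)$ together with the constant path at $\psi_0(\iota(a))$, and we let $\pi$ be the projection onto the summand $T$ of $C$. Clearly $B'$ is unital, separable and subhomogeneous, and $\pi|_B=\phi$.

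Every irreducible representation of $B'$ factors through one of the three summands of $C$, or through one of the two summands of $R$ by evaluation at a point of $(0,1)$. By the formulas above, its restriction to $B$ is either a multiple of $\rho$, or the sum of a representation $\omega_0$ and $\dim(\omega_0)$ or $2\dim(\omega_0)$ copies of $\rho$. Thus $B'$ is a twisted extension.

The boundary maps of the extension
\[
0\to C_0((0,1),R)\to B'\to C\to 0
\]
are given, up to sign, by $\delta=(\psi_0)_*-(\psi_1)_*\colon\K_*(C)\to\K_*(R)$. On $\K_0$ we have, for $p\in\K_0(B\otimes C(\Sigma_N))$, $p'\in\K_0(B)$ and $j\in\Z$,
\[
\delta(p,p',j)=\bigl(p+j[1_B]-p'-j[1_B][\Theta],\ \rho_*(p')-(d+1)j\bigr)\,.
\]
For $p'=[1_B]$ and $j=1$ the second coordinate is $d-(d+1)=-1$. The first coordinate can be adjusted freely by means of $p$, so $\delta$ is surjective on $\K_0$.

Suppose that $\delta(p,p',j)=0$, and put $x=p'-j[1_B]$. Then $\rho_*(x)=(d+1)j-dj=j$, and
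\[
(p,p',j)=\bigl(x+\rho_*(x)[1_B][\Theta],\ x+\rho_*(x)[1_B],\ \rho_*(x)\bigr)=\iota_*(x)\,.
\]
As $\iota_*$ is injective and $\delta\circ\iota_*=0$, we see that $\iota_*$ maps $\K_0(B)$ isomorphically onto the kernel of $\delta$. On $\K_1$ we have $\delta(p,p')=p-p'$ and $\iota_*(x)=(x,x)$, and the same conclusions hold.

By the six term exact sequence, the map $\K_*(B')\to\K_*(C)$ is an isomorphism onto $\ker\delta$. Its composition with $\K_*(B)\to\K_*(B')$ is $\iota_*$, and the result follows.
\end{proof}

\begin{pgr}[Models]
\label{pgr:models}
Let $P$ be a non-zero hermitian vector bundle over a complex $X$. We define recursively algebras $A_1\subseteq A_2\subseteq\cdots$, bundles $P_m$ over complexes $X_m$, and unital homomorphisms $\xi_m\colon A_m\to\End(P_m)$. Start with $X_1=X$, $P_1=P$, $A_1=\End(P)$ and $\xi_1=\id$.

Once $A_m$ is defined, fix a dense sequence $(a_{m,i})_i$ in its unit sphere. Since $A_m$ is subhomogeneous, there is a unital representation $\rho_m\colon A_m\to M_{d_m}$ with $d_m\geq m$ and
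\begin{equation}
\label{eq:dense}
\|\rho_m(a_{l,i})\|>\tfrac12\qquad\text{for all }l,i\leq m\,.
\end{equation}
Put
\begin{equation}
\label{eq:growth}
N_m=(m+\dim X)^2\,d_m\rk P_m\,,
\end{equation}
and let $(A_{m+1},\pi_m)$ be a twisted extension of $(A_m,\rho_m,N_m)$. Finally, set
\[
X_{m+1}=X_m\times\Sigma_{N_m}\,,\qquad P_{m+1}=P_m\otimes\bigl(\C\oplus(\Theta_{N_m}\otimes\C^{d_m})\bigr)\,,
\]
and $\xi_{m+1}=(\xi_m\otimes\id)\circ\pi_m$.

Let $A$ be the inductive limit of the $A_m$. If Lemma~\ref{lma:homext} is used at every step, we call $A$ a \emph{homogeneous model} over $(X,P)$. In this case $A_m=\End(P_m)$ and $\xi_m=\id$ for all $m$, so $A$ is an AH-algebra. If Proposition~\ref{prp:cylinder} is used at every step, we call $A$ a \emph{cylinder model}. It is an ASH-algebra, and the inclusion of $\End(P)$ induces isomorphisms on $\K_0$ and $\K_1$. By a \emph{model} we mean an algebra of either kind.
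\end{pgr}

\begin{prp}
\label{prp:simple}
Every model $A$ is simple, separable, unital and nuclear, and it has a unique tracial state.
\end{prp}

\begin{proof}
Only simplicity and the uniqueness of the trace need an argument. A non-zero ideal of $A$ contains an element $a$ of norm one in some $A_l$. Choose $i$ with $\|a-a_{l,i}\|<\frac12$, and let $m\geq l,i$. Then $\rho_m(a)\neq 0$ by \eqref{eq:dense}. By condition (ii) in Definition~\ref{dfn:ext}, no irreducible representation of $A_{m+1}$ vanishes on $a$. Thus $a$ is full in $A_{m+1}$, and the ideal is $A$.

Each $A_m$ has a tracial state, and hence so does $A$. Let $\tr$ denote the normalised trace on a matrix algebra. The same condition (ii) gives
\[
\|\tr\circ\,\omega|_{A_m}-\tr\circ\rho_m\|\leq\frac{2}{d_m+1}
\]
for every irreducible representation $\omega$ of $A_{m+1}$. All extreme tracial states of a subhomogeneous algebra are of the form $\tr\circ\,\omega$. Therefore any two tracial states of $A$ are within $4/(d_m+1)$ of each other on $A_m$. Since $d_m\to\infty$, they agree.
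\end{proof}

\section{Order in the models}
\label{sec:order}

Throughout this section, $A$ is a model over $(X,P)$ with tracial state $\tau$, and we keep the notation of \ref{pgr:models}. We compare the two cones of $\K_0(A\otimes C(Y))$, and then transfer Proposition~\ref{prp:window} to $A$.

\begin{pgr}[The level of a class in $\K_0(A)$]
\label{pgr:level}
The maps $\K_0(A_m)\to\K_0(A)$ are injective, and we regard them as inclusions of groups. In particular, $\K^0(X)\subseteq\K_0(A)$.

All tracial states of $A_m$ agree on $\K_0(A_m)$. For a homogeneous model this holds because $X_m$ is connected, and for a cylinder model because $\K_0(A_m)=\K_0(A_1)$. Hence, on $\K_0(A_m)$,
\begin{equation}
\label{eq:ranks}
(\rho_m)_*=d_m\tau_*\qquad\text{and}\qquad\rk\circ(\xi_m)_*=(\rk P_m)\tau_*\,.
\end{equation}
Together with \eqref{eq:phi}, this gives
\begin{equation}
\label{eq:xi}
(\xi_{m+1})_*(w)=(\xi_m)_*(w)+d_m\tau_*(w)[P_m\otimes\Theta_{N_m}]\qquad\text{for }w\in\K_0(A_m)\,.
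\end{equation}

For $w\in\K_0(A_m)$, define $\lev(w)=\lev((\xi_m)_*(w))$. This does not depend on $m$. Indeed, if $\tau_*(w)\neq 0$, then the level is zero at every stage. Otherwise $(\xi_{m+1})_*(w)$ is the pullback of $(\xi_m)_*(w)$ along the projection $X_{m+1}\to X_m$, which is injective on cohomology.
\end{pgr}

Our first result says that complete positivity can only fail through perforation, and that the failure disappears upon tensoring with $\ZZ$.

\begin{prp}
\label{prp:hull}
Let $W$ be a complex, and let $\alpha\colon\K^0(W)\to\K_0(A)$ be a positive map with $\alpha(1)\neq 0$. Then
\[
\alpha_Y\bigl(\K^0(W\times Y)^+\bigr)\subseteq\K_0(A\otimes C(Y))^+_\au
\]
for every even complex $Y$. The composition of $\alpha$ with $\K_0(A)\to\K_0(A\otimes\ZZ)$ is completely positive.
\end{prp}

\begin{proof}
By Lemma~\ref{lma:cp} we have $\tau_*\circ\alpha=t\cdot\rk$, and $t>0$ since $\tau$ is faithful. As $\K^0(W)$ is finitely generated, the range of $\alpha$ lies in $\K_0(A_m)$ for some $m$ with $A_m=\End(P_m)$; for a cylinder model take $m=1$. If $E$ is a non-zero vector bundle over $W\times Y$, then $\alpha_Y([E])$ is a class of strictly positive rank in $\K^0(X_m\times Y)$. By \ref{pgr:bundles}, all of its large multiples are positive, and in particular two successive ones are.

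The quotients of $A\otimes C(Y)$ are of the form $A\otimes C(Y')$, so they are stably finite. Since $A$ is simple and $Y$ is connected, every non-zero projection in $A\otimes C(Y)\otimes\KK$ is full. The last assertion now follows from \ref{pgr:au}.
\end{proof}

On the other hand, the positive cone itself is constrained by Chern classes.

\begin{prp}
\label{prp:descent}
Let $W$ be a complex, and let $\alpha\colon\K^0(W)\to\K_0(A_m)$ be a group homomorphism with $\tau_*\circ\alpha=t\cdot\rk$, where $t\geq 0$. Let $Y$ be an even complex, and let $E$ be a vector bundle over $W\times Y$ with
\[
t\rk E\leq(m+\dim X)^2\,.
\]
If $\alpha_Y([E])$ is positive in $\K_0(A\otimes C(Y))$, then $((\xi_m)_*\circ\alpha)_Y([E])$ is Chern positive in $\K^0(X_m\times Y)$.
\end{prp}

\begin{proof}
For $l\geq m$, put $z_l=((\xi_l)_*\circ\alpha)_Y([E])\in\K^0(X_l\times Y)$. These classes have non-negative rank by \eqref{eq:ranks}. Let $E_0$ be the restriction of $E$ to $\{*\}\times Y$, so that $(\rk\otimes\id)([E])=[E_0]$. The number $td_l=(\rho_l)_*(\alpha(1))$ is a non-negative integer, and we let $F_l$ be the direct sum of $td_l$ copies of $P_l\otimes E_0$. Then \eqref{eq:xi} gives
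\[
z_{l+1}=z_l+[F_l\otimes\Theta_{N_l}]\,.
\]
Moreover, $\rk F_l=(t\rk E)\,d_l\rk P_l\leq N_l$ by \eqref{eq:growth}.

A class that is positive in an inductive limit is positive at a finite stage. Thus $\alpha_Y([E])$ is positive in $\K_0(A_l\otimes C(Y))$ for some $l\geq m$, and then $z_l$ is positive. Applying Lemma~\ref{lma:descent} $l-m$ times, we conclude that $z_m$ is Chern positive.
\end{proof}

\begin{cor}
\label{cor:chernpos}
If $x\in\K^0(X)$ is positive in $\K_0(A)$, then $x$ is Chern positive.
\end{cor}

\begin{proof}
We have $0\leq\tau_*(x)\leq\rk(x)$. If $\rk(x)\geq\dim X$, there is nothing to prove. Otherwise apply Proposition~\ref{prp:descent} with $m=1$, with $W$ and $Y$ a point, $\alpha(1)=x$ and $E=\C$.
\end{proof}

\begin{thm}
\label{thm:level}
Let $A$ be a model over $(X,P)$, let $W$ be a complex, and let $\alpha\colon\K^0(W)\to\K_0(A)$ be completely positive (in particular, this holds if $\alpha$ is induced by a homomorphism $C(W)\to A\otimes\KK$). Then:
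\begin{enumerate}[{\rm (i)}]
\item $\lev(\alpha(x))\geq\lev(x)$ for all $x\in\K^0(W)$.
\item Suppose that $\alpha$ takes values in $\K^0(X)$ and that $\alpha(1)=r[1_A]$ with $r\geq 1$. If $x$ is concentrated in degree $n\geq 1$ and $\alpha(x)$ is not torsion, then
\[
\lev(\alpha(x))<n+r\rk P\,.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lma:cp}, $\tau_*\circ\alpha=t\cdot\rk$ for some $t\geq 0$.

(i): By \ref{pgr:chern}, we may assume that $x$ is concentrated in degree $n\geq 1$, and we have to show that $k=\lev(\alpha(x))$ is at least $n$. We may also assume that $k$ is finite. Since $\tau_*(\alpha(x))=0$, we have $k\geq 1$.

Choose $m$ so large that the range of $\alpha$ lies in $\K_0(A_m)$, that $\alpha(1)$ is positive in $\K_0(A_m)$, and that $t(n+1)\leq m^2$. Put $\gamma=(\xi_m)_*\circ\alpha$. Then $\gamma(1)$ is the class of a vector bundle and $\lev(\gamma(x))=k$. By Proposition~\ref{prp:descent}, the class $\gamma_Y([E])$ is Chern positive for every even complex $Y$ and every bundle $E$ of rank $n+1$ over $W\times Y$. Now Proposition~\ref{prp:window} yields $k\geq n$.

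(ii): Here $t=r$. Suppose that $k=\lev(\alpha(x))$ satisfies $k\geq n+r\rk P$. Then $r\leq k$ and $n+1\leq k$. Also $k\leq\dim X$, since $\alpha(x)$ is a non-torsion class on $X$. Hence $t(n+1)\leq(1+\dim X)^2$, and Proposition~\ref{prp:descent} applies with $m=1$. As $\alpha(1)$ is the class of a bundle of rank $r\rk P$ over $X$, Proposition~\ref{prp:window} gives $k<n+r\rk P$, a contradiction.
\end{proof}

\section{Applications to the lifting problem}
\label{sec:applications}

We now apply Theorem~\ref{thm:level} to particular choices of $(X,P)$. The first application answers \cite[Question 5.5]{HirPhi}.

\begin{thm}
\label{thm:answer}
Let $n\geq 2$. There are a simple, separable, unital AH-algebra $A$ with a unique tracial state and an order-embedding
\[
\alpha\colon\K_0(C(S^{2n}))\to\K_0(A)\,,\qquad\alpha([1])=[1_A]\,,
\]
such that no homomorphism $C(S^{2n})\to A\otimes\KK$ sends $\beta_n$ to a non-zero multiple of $\alpha(\beta_n)$. In particular, $\alpha$ is not induced by any unital homomorphism $C(S^{2n})\to A$.
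\end{thm}

\begin{proof}
Let $X=S^2\vee S^{2n}$, and let $A$ be a homogeneous model over $(X,\C)$. It is simple and has a unique tracial state by Proposition~\ref{prp:simple}. Let $w\in\widetilde\K^0(X)$ be the class that restricts to $\beta_1$ on $S^2$ and to $\beta_n$ on $S^{2n}$. Define
\[
\alpha(a+b\beta_n)=a[1_A]+bw\,.
\]
This map is injective, since $\K^0(X)\subseteq\K_0(A)$.

We check that $\alpha$ is an order-embedding. A class with $b=0$ is positive, on either side, precisely when $a\geq 0$. Let $b\neq 0$. If $a+b\beta_n$ is positive, then $a\geq n=\frac12\dim X$ by \eqref{eq:sphere}, and so $a+bw$ is already positive in $\K^0(X)$. Conversely, if $a[1_A]+bw$ is positive in $\K_0(A)$, then $a+bw$ is Chern positive by Corollary~\ref{cor:chernpos}. Its restriction to $S^{2n}$ is $a+b\beta_n$, which is then positive by \eqref{eq:sphere}.

Finally, every non-zero multiple of $w$ has level $1$, whereas $\beta_n$ has level $n\geq 2$. The conclusion follows from Theorem~\ref{thm:level}~(i).
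\end{proof}

The algebra in Theorem~\ref{thm:answer} retains the lower bound of Proposition~\ref{prp:window}. We show next that the upper bound, which is non-stable, is retained as well.

\begin{thm}
\label{thm:window}
Let $k,d\geq 1$, and let $A$ be a model over $(S^{2k},\C^d)$. For $n,r\geq 1$, the following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item Some unital homomorphism $C(S^{2n})\to M_r(A)$ sends $\beta_n$ to a non-zero multiple of $\beta_k$.
\item Some unital homomorphism $C(S^{2n})\to C(S^{2k},M_{rd})$ is injective on $\K_0$.
\item $n\leq k<n+rd$.
\end{enumerate}
If $A$ is a cylinder model, then they are also equivalent to:
\begin{enumerate}[{\rm (i)}]
\setcounter{enumi}{3}
\item Some unital homomorphism $C(S^{2n})\to M_r(A)$ is injective on $\K_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\implies$(ii) follows from Lemma~\ref{lma:sharp}. For (ii)$\implies$(i), compose with the inclusion $C(S^{2k},M_{rd})=M_r(A_1)\subseteq M_r(A)$.

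(i)$\implies$(iii): The induced map on $\K_0$ takes values in $\K^0(S^{2k})$ and sends $1$ to $r[1_A]$. It sends $\beta_n$ to a class of level $k$, so both inequalities follow from Theorem~\ref{thm:level}.

For a cylinder model we have $\K_0(A)=\K^0(S^{2k})$ and $\ker\tau_*=\Z\beta_k$. By Lemma~\ref{lma:cp}, any homomorphism sends $\beta_n$ into $\ker\tau_*$. Thus (i) and (iv) are equivalent.
\end{proof}

\begin{rmk}
Suppose that $n+d\leq k\leq nd$, for example $n=d=2$ and $k=4$, and let $A$ be a homogeneous model over $(S^{2k},\C^d)$. The map given by $1\mapsto[1_A]$ and $\beta_n\mapsto\beta_k$ is injective, and it is positive by \eqref{eq:sphere}. By Theorem~\ref{thm:window} it does not lift, although a non-zero multiple of $\beta_k$ is attained in a larger matrix algebra over $A$. This is a second answer to \cite[Question 5.5]{HirPhi}, of a purely non-stable nature.
\end{rmk}

The obstruction need not be visible in the ordered group $\K_0(A)$ at all.

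\begin{cor}
\label{cor:unperforated}
There is a simple, separable, unital ASH-algebra $A$ with a unique tracial state and the following properties:
\begin{enumerate}[{\rm (i)}]
\item $\K_1(A)=0$ and $\K_0(A)=\Z^2$, with unit $(1,0)$ and positive cone $\{0\}\cup\{(a,b)\mid a\geq 1\}$. The map $\K_0(A)\to\K_0(A\otimes\ZZ)$ is an order-isomorphism.
\item For every $n\geq 1$ there is a unital, positive group isomorphism $\K_0(C(S^{2n}))\to\K_0(A)$.
\item If $W$ is a complex with $\HH^2(W)=0$, then every homomorphism $C(W)\to A\otimes\KK$ vanishes on $\widetilde\K^0(W)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A$ be a cylinder model over $(S^2,\C)$, so that $\K_1(A)=0$ and $\K_0(A)=\Z[1_A]\oplus\Z\beta_1$. The classes with $a\geq 1$ are positive by \eqref{eq:sphere}. No other non-zero class is positive, since $\tau$ is faithful. This cone coincides with $\K_0(A)^+_\au$, and so (i) follows from \ref{pgr:au}. For (ii), send $\beta_n$ to $\beta_1$.

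In (iii), every class in $\widetilde\K^0(W)$ has level at least $2$. The only such class in $\K_0(A)$ is zero, and Theorem~\ref{thm:level}~(i) applies.
\end{proof}

To close, we show that the level can be the only obstruction to lifting into the stabilisation. We need the following known fact.

\begin{pgr}[Connective $\K$-homology]
\label{pgr:segal}
Let $W$ be a complex with a base point, and let $k\geq 1$. Segal \cite{Seg} (see also \cite{DadNem}) proved that the $2k$-th homotopy group of the direct limit over $r$ of the spaces of unital homomorphisms $C(W)\to M_r$ is the reduced connective $\K$-homology group $\widetilde{ku}_{2k}(W)$. An element of this group is represented by a unital homomorphism $C(W)\to C(S^{2k},M_r)$, whose effect on $\widetilde\K^0(W)$ is the Kronecker pairing with that element. The Chern character identifies $\widetilde{ku}_{2k}(W)\otimes\Q$ with $\bigoplus_{j=1}^k\HH_{2j}(W)$.

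Consequently, if $\lambda\colon\widetilde\K^0(W)\to\Z$ is a group homomorphism that vanishes on all classes of level greater than $k$, then a positive multiple of the map $x\mapsto\lambda(x)\beta_k$ is induced by a homomorphism $C(W)\to C(S^{2k},M_r)$ for some $r$.
\end{pgr}

\begin{thm}
\label{thm:filtration}
Let $A$ be a homogeneous model over a point, with $P=\C$. Then $A$ is a simple unital AH-algebra, $\K_0(A)$ contains classes of every finite level, and:
\begin{enumerate}[{\rm (i)}]
\item Let $n\geq 1$. A class $w\in\K_0(A)$ is the image of $\beta_n$ under some homomorphism $C(S^{2n})\to A\otimes\KK$ if, and only if, $\lev(w)\geq n$.
\item Let $W$ be a complex, and let $\alpha\colon\widetilde\K^0(W)\to\K_0(A)$ be a group homomorphism. Some positive multiple of $\alpha$ is induced by a homomorphism $C(W)\to A\otimes\KK$ if, and only if, $\lev(\alpha(x))\geq\lev(x)$ for all $x$.
\end{enumerate}
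\end{thm}

\begin{proof}
The `only if' directions follow from Theorem~\ref{thm:level}~(i).

The spaces $X_m$ are products of $2$-spheres, and we number the factors consecutively by $\N$. For a finite set $I\subset\N$, let $\beta_I$ be the product of the Bott classes of the factors in $I$, with $\beta_\emptyset=1$. By \eqref{eq:xi}, the classes $\beta_I$ with $I\neq\emptyset$ form a basis of $\ker\tau_*$. The level of a non-zero combination $\sum_Ib_I\beta_I$ is the least $|I|$ with $b_I\neq 0$. For $I\neq\emptyset$ and $m$ large, there is a map $g_I\colon X_m\to S^{2|I|}$ with $g_I^*(\beta_{|I|})=\beta_I$, obtained by projecting onto $(S^2)^I$ and collapsing the lower dimensional cells.

Any vector bundle $F$ over $X_m$ is a summand of a multiple of $P_m$. Thus $\End(F)$ is a corner of a matrix algebra over $A_m$, compatibly with our identification of the $\K_0$-groups.

(i): The classes that arise as images of $\beta_n$ form a subgroup, as one sees by taking direct sums and by composing with a reflection of $S^{2n}$. It therefore suffices to obtain $\beta_I$ when $|I|\geq n$. Write $I=J\sqcup J'$ with $|J|=n$. For a vector bundle $F$ over $X_m$, the homomorphism $C(S^{2n})\to\End(F)$ given by $f\mapsto(f\circ g_J)1_F$ sends $\beta_n$ to $\beta_J[F]$. Since $\beta_{J'}$ is a difference of classes of vector bundles, $\beta_I=\beta_J\beta_{J'}$ belongs to the subgroup.

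(ii): The assumption implies that $\alpha$ takes values in $\ker\tau_*$. Hence $\alpha(x)=\sum_I\lambda_I(x)\beta_I$ for finitely many non-empty sets $I$ and group homomorphisms $\lambda_I\colon\widetilde\K^0(W)\to\Z$. It also implies that $\lambda_I$ vanishes on the classes of level greater than $|I|$. Compose the homomorphism given by \ref{pgr:segal} with $g_I^*$ to realise a positive multiple of $x\mapsto\lambda_I(x)\beta_I$. A direct sum of copies of these maps realises a positive multiple of $\alpha$.
\end{proof}

Our results leave two cases of the lifting problem untouched. For the $2$-sphere, the bounds in Theorem~\ref{thm:window} already follow from positivity, so they give no example. Also, the dimension of our building blocks grows faster than their rank, and this is used in Proposition~\ref{prp:descent}.

\begin{prbl}
Let $A$ be a simple unital AH-algebra, and let $\alpha\colon\K_0(C(S^{2n}))\to\K_0(A)$ be unital and positive.
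\begin{enumerate}[{\rm (i)}]
\item Does $\alpha$ lift if $n=1$?
\item Does $\alpha$ lift if $A$ is infinite dimensional and has stable rank one?
\end{enumerate}
\end{prbl}

\end{document}
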